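# The Hasse norm principle in degrees n ≤ 15, n ≠ 12, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshi, Kanai and Yamasaki determined by machine computation when the Hasse norm principle holds for extensions of degree n ≤ 15, n ≠ 12. We prove their classification by hand, including the conditions on decomposition groups. The obstruction classes are projective monomial representations in which each matrix has all its nonzero diagonal entries equal. This description reduces the theorem to elementary arguments about blocks.

## 1. Introduction

Let K/k be a separable extension of degree n. Let G be the Galois group of its Galois closure, acting on the set Ω of n embeddings of K, and let H be a point stabiliser. Let T be the norm one torus and X a smooth compactification of T.

When k is a number field, G_v denotes a decomposition group and A(T) the defect of weak approximation. By Ono [On], the Hasse norm principle holds if and only if Ш(T) = 0. We write V₄ for the Klein group and D₄ for the dihedral group of order 8. The labels nTm are those of [CHM].

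**Theorem** ([HKY, Theorems 1.15 and 1.18]). *Let 2 ≤ n ≤ 15 and n ≠ 12.*

1. *Over any field, H¹(k, Pic X̄) is zero unless G occurs in the table, where its value is given.*
2. *Let k be a number field. If G is not in the table, then A(T) = Ш(T) = 0. If G is in the table and G ≠ C₂³, one of these groups is zero and the other is isomorphic to H¹(k, Pic X̄). In that case Ш(T) = 0 exactly when some G_v contains a subgroup listed in the last column.*
3. *If G = C₂³, then Ш(T) = 0 exactly when some G_v equals G, or three of the G_v are Klein groups with trivial intersection.*

*If the Galois closure is unramified, then A(T) = 0 and Ш(T) ≅ H¹(k, Pic X̄).*

| n | G | m in nTm | H¹ | Subgroup of G_v |
|---|---|---|---|---|
| 4 | V₄, A₄ | 2, 4 | ℤ/2 | V₄ |
| 6 | A₄, A₅ | 4, 12 | ℤ/2 | V₄ |
| 8 (a) | C₂³ | 3 | (ℤ/2)³ | see part 3 |
| 8 (a) | the other transitive subgroups of C₂≀A₄ whose Sylow 2-subgroup is not D₄ or Q₈ | 2, 9, 11, 13, 21, 22, 31, 32, 38 | ℤ/2 | a 2-group, other than D₄ or Q₈, transitive on the four blocks |
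| 8 (b) | D₄, S₄, PSL₂(7) | 4, 14, 37 | ℤ/2 | V₄ |
| 8 (c) | ℤ/8 ⋊ (ℤ/8)^× | 15 | ℤ/2 | a transitive C₄×C₂, or a conjugate of ⟨−x, 5x+4⟩ |
| 8 (d) | 𝔽₂³ ⋊ C₄ ≤ AGL₃(2) | 19 | ℤ/2 | a complement to Z(G) in 𝔽₂³, the C₄×C₂ containing [G,G], or a conjugate of H×Z(G) |
| 9 | 𝔽₃² ⋊ H, H ≤ SL₂(3) | 2, 5, 7, 9, 11, 14, 23 | ℤ/3 | C₃² |
| 10 | A₅ | 7 | ℤ/2 | V₄ |
| 10 | A₆, S₆ | 26, 32 | ℤ/2 | a D₄ inside A₆, or a conjugate of ⟨(12), (34)(56)⟩ |
| 14 | PSL₂(13) | 30 | ℤ/2 | V₄ |
| 15 | C₅²⋊C₃; C₅²⋊S₃ with H = C₁₀ | 9, 14 | ℤ/5 | C₅² |

### Previous proofs

The proof in [HKY] runs through the 349 transitive groups of these degrees. It computes flabby resolutions in GAP, then examines Schur covers and subgroup lattices by machine.

Some cases were known by hand: Galois extensions (Tate), prime degree (Bartels [Ba]), degree 4 (Kunyavskii [Ku]) and the norm principle in degree 6 (Drakokhrust–Platonov [DP]). Oki [O2] has since settled degree p², which gives a computer-free proof for n = 9. His proof uses the Dobson–Witte classification and results on Schur and Bogomolov multipliers. He has also treated degree pq when a Sylow p-subgroup is normal [O1]. I know of no complete computer-free proof in degrees 8, 10, 14 or 15.

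### What is new

We give one elementary proof for all these degrees. It uses no machine computation, no enumeration of imprimitive groups from tables, and none of the earlier classifications.

Lemma 2 also shows in a few lines that H¹(k, Pic X̄) = 0 for every 3-transitive G. This includes the theorem on the five Mathieu groups [HKY, Theorem 1.17]. It also includes the theorems of Voskresenskii–Kunyavskii on S_n and of Macedo [Ma] on A_n for n ≥ 5, which [HKY] uses as inputs.

Section 6 matches our table with that of [HKY] and corrects one printed entry. The census of arbitrary tori of dimensions 4 and 5 in [HKY] is a separate result and is not treated here.

### Standard facts used

Let a finite group D act on a nonempty finite set Ω, and put J = ℤ^Ω/ℤ. Let S(D) = S(D,Ω) be the group of classes in H²(D,J) that vanish on every cyclic subgroup. We use three general facts about tori.

* H¹(k, Pic X̄) ≅ S(G) [CTS, Proposition 9.5]. In any characteristic this follows from Voskresenskii's flasque resolution 0 → J → Q → Pic X̄ → 0, with Q a permutation lattice.
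* Ш(T) is dual to the kernel of S(G) → ∏_v S(G_v). This is Tate–Nakayama duality [PR, §6.3] together with Chebotarev's theorem.
* There is an exact sequence 0 → A(T) → S(G)^∨ → Ш(T) → 0 [Vo, §11.6].

Say that a subgroup **detects** a class if the class restricts nontrivially to it. Our task is to compute S(G) and find the detecting subgroups. Restriction to a Sylow p-subgroup is injective on the p-primary part S(D)_p. Hence a subgroup detects a p-primary class exactly when its Sylow p-subgroup does. Cyclic subgroups never detect, which gives the assertion about unramified extensions.

Beyond textbook group theory we need only the classical list of small primitive groups [DM, Appendix B]. The nonsolvable transitive groups of degree 5 or 7 are A₅, S₅, PSL₃(2), A₇ and S₇. In the following degrees, the primitive groups that are not 3-transitive are:

* degree 6: A₅;
* degree 8: PSL₂(7), and 𝔽₂³⋊H with |H| = 7 or 21;
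* degree 9: certain affine groups 𝔽₃²⋊H;
* degree 10: A₅ and S₅ on pairs, and A₆ and S₆ on bisections of six letters into two triples;
* degree 14: PSL₂(13);
* degree 15: A₆, S₆, A₇ and A₈, with stabilisers S₄, S₄×C₂, PSL₃(2) and AGL₃(2).

## 2. Monomial matrices

In this section the action of D need not be transitive or faithful. All characters are one-dimensional.

A **twist** is a projective representation ρ of D on ℂ^Ω in which ρ(g) is a monomial matrix with underlying permutation g. Twists are the 1-cocycles with values in (ℂ^×)^Ω/ℂ^× = J⊗ℂ^×. Two twists are cohomologous when they are conjugate by a diagonal matrix. The exponential sequence gives

H¹(D, J⊗ℂ^×) ≅ H²(D,J).

A twist has class zero exactly when its matrices have a common eigenvector with no zero coordinate.

Call a twist **balanced** if, in each matrix ρ(g), the nonzero diagonal entries are equal. In the theory of monomial representations, this says that all orbitals are orientable [Hi, Go]. The triple products in Lemma 2 are familiar from two-graphs [Ca].

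**Lemma 1.** *S(D) is the group of classes of balanced twists.*

*Proof.* Diagonal conjugation preserves diagonal entries, so a twist that is trivial on every cyclic subgroup is balanced.

For the converse it suffices to treat D = ⟨g⟩ of prime-power order. Scale ρ(g) so that the product of its entries along a shortest cycle is 1. Any other cycle has a length l divisible by the shortest length. Thus ρ(g)^l has diagonal entries 1 on the shortest cycle, and by balance also on the other one. All cycle products are therefore 1, and ρ(g) fixes a vector with no zero coordinate. ∎

In a balanced twist, elements acting trivially on Ω act by scalars. So S(D) depends only on the image of D in Sym(Ω).

Taking factor sets gives a homomorphism from S(D) to the Schur multiplier M(D) = H²(D,ℂ^×). For regular D this is an isomorphism, since (ℂ^×)^Ω is coinduced and every twist is balanced.

**Lemma 2.** *If D is 3-transitive, then S(D) = 0.*

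*Proof.* Let D act on matrices by conjugation through a balanced twist. The stabiliser of two distinct points x, y fixes the matrix unit e_{xy}. Summing the orbit of e_{xy} gives an invariant matrix A with zero diagonal and all other entries nonzero.

For distinct x, y, z, the ratio a_{xy}a_{yz}/a_{xz} is D-invariant, hence constant. Scale A to make it 1. The relations a_{xy}a_{yz} = a_{xz} and a_{yx}a_{xz} = a_{yz} give a_{xy}a_{yx} = 1. So I + A has rank one, and any of its columns is a common eigenvector with no zero coordinate. ∎

A **partial character** is a conjugation-invariant function χ on the union of the stabilisers D_x that restricts to a character of each D_x. Inducing χ on each orbit gives a balanced twist that is a linear representation. Every linear balanced twist arises in this way, with χ(g) the nonzero diagonal entry of ρ(g). By Frobenius reciprocity, *its class is zero exactly when χ extends to a character of D.*

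If D fixes a point, we can scale every matrix to have entry 1 there. The twist becomes linear with χ = 1, so S(D) = 0. Consequently S(G)_p = 0 when p ∤ n.

The next lemma is a version of Drakokhrust and Platonov's reduction to the "first obstruction" [DP].

**Lemma 3.** *If a Sylow p-subgroup P of D has an orbit of size p, then every class in S(D)_p comes from a partial character of p-power order.*

*Proof.* On that orbit, a balanced twist of P factors through a cyclic group. Its factor set is therefore trivial in M(P), and, being p-primary, also in M(D). So the twist can be made linear. Take the p-part of its partial character. ∎

The next lemma is known in the theory of multinorm equations [BLP], and is used in [O1].

**Lemma 4.** *Let V ≤ Sym(Ω) be an elementary abelian p-group with an orbit of size p. Then S(V) = 0 if either*

(a) *at most two orbits are nonregular, or*

(b) *all orbits have size p and |V| ≥ p³.*

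*Proof.* By Lemma 3 we must extend a partial character χ. Characters of two subgroups of V that agree on the intersection have a common extension. This proves (a).

In (b), choose three stabilisers V₁, V₂, V₃ that are independent hyperplanes. After dividing by a character we may assume χ = 1 on V₁ and V₂. A hyperplane L not containing V_i∩V_j is generated by L∩V_i and L∩V_j. Hence χ = 1 on V₃. The three intersections V_i∩V_j generate V, so no hyperplane contains them all. Hence χ = 1 on every stabiliser. ∎

Let N be a normal subgroup of D, and let Ω′ be its set of orbits. A twist e_B ↦ c_g(B)e_{gB} on Ω′ **inflates** to the twist e_x ↦ c_g(Nx)e_{gx} on Ω. This defines a homomorphism S(D,Ω′) → S(D,Ω).

**Lemma 5.** (a) *If N is generated by its point stabilisers, inflation is injective.*

(b) *Suppose that |Ω′| ≥ 2, that N is transitive on B×B′ for all distinct B, B′ ∈ Ω′, and that S(N,Ω) = 0. Then inflation is bijective.*

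*Proof.* (a) In an inflated balanced twist, N acts by permutation matrices. Take a common eigenvector with no zero coordinate. Its eigenvalue is 1 on each N_x, hence on N. So it is constant on the orbits of N, and it trivialises the twist on Ω′.

(b) We have N = N_xN_y for x, y in different orbits, so (a) applies. Given a balanced twist ρ on Ω, conjugate it so that N acts by permutation matrices π(u). For g ∈ D,

ρ(g)π(u)ρ(g)⁻¹ = λ(u)π(gug⁻¹)

for some character λ of N. Comparing diagonal entries shows that λ = 1 on each N_x, so λ = 1. Thus ρ(g) preserves the space of N-fixed vectors, which means that ρ is inflated from a twist on Ω′.

If g fixes B and B′, then some ug with u ∈ N fixes a point in each. So the twist on Ω′ is balanced. ∎

Now let G = E⋊H act affinely on a finite abelian group E, with character group Ê. Commutators identify S(E) = M(E) with the group Alt(E) of alternating bicharacters, which we call forms.

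**Lemma 6.** (a) *The kernel of the restriction S(G) → Alt(E)^H is the group of classes in H¹(H,Ê) that vanish on all cyclic subgroups. In particular, restriction is injective if E is a p-group and H has cyclic Sylow p-subgroups.*

(b) *If ω is in the image and some h ∈ H interchanges u and v, then ω(u,v) = 1.*

(c) *An H-invariant bicharacter β gives a class with form β(u,v)/β(v,u).*

*Proof.* Every element with a fixed point is conjugate into H, so balance need only be checked on H.

(a) Let E act by permutation matrices, and scale so that ρ(h)e₀ = e₀. The twists of this kind are ρ(h)e_x = f_h(x)e_{hx}, where f is a cocycle with values in Ê. Balance says that f_h is trivial on ker(h−1). Equivalently, f_h lies in the image of h−1 on Ê, which says that f is a coboundary on ⟨h⟩. The common eigenvectors of E are the multiples of its characters, so the twist is trivial exactly when f is a coboundary.

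(b) If g ∈ H fixes w ∈ E, then ρ(g) commutes with ρ(w), since its diagonal entries at 0 and w agree. Put a = ρ(u) and b = ρ(h)aρ(h)⁻¹. As h² fixes u, conjugation by ρ(h) interchanges a and b. As h fixes u+v, this conjugation fixes ab. Hence ab = ba.

(c) Take ρ(u)e_x = β(u,x)e_{x+u} and ρ(h)e_x = e_{hx}. ∎

**Example.** For m ≥ 3, let E_m = 𝔽₂^m/⟨(1,…,1)⟩, with standard generators ε_i and cyclic shift h. The bicharacter

β(u,v) = (−1)^{Σ u_i(v_i+v_{i+1})}

is well defined and h-invariant. It has β(ε₁,ε₂) = −1 and β(ε₂,ε₁) = 1, so it gives a nonzero class for E_m⋊⟨h⟩. For m = 3 this group is A₄. For m = 4 it is the group of type (d) in the table.

## 3. Prime degree, and degrees 4 and 9

**Prime degree p.** The Sylow p-subgroup is cyclic, so S(G) = 0.

**Degree 4.** A noncyclic G is 𝔽₂²⋊H with H ≤ S₃. By Lemma 6(a), S(G) embeds in ℤ/2. An involution of H interchanges the two vectors of a basis, which forces S(G) = 0 by Lemma 6(b). For V₄ and A₄, the example gives a nonzero class. It is detected exactly by the subgroups containing V₄.

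**Degree 9.** Suppose S(G) ≠ 0. We first show that G has a regular normal subgroup 𝔽₃². For primitive G this follows from Lemma 2 and the list.

So let G ≤ S₃≀S₃, let P be a Sylow 3-subgroup, and put V = G∩C₃³. The group P is transitive. If |V| = 27, then S(P) = 0 by Lemmas 4(b) and 5(b). Hence |V| is 3 or 9, and |P| ≤ 27. If P contains a 9-cycle, then S(P) = 0 by Lemma 6(a). Hence P has exponent 3.

If P were not normal, the image of G in C₂≀S₃ ≅ C₂×S₄ would contain A₄. This A₄ acts irreducibly on C₃³, contradicting the invariance of V. So P is normal.

If |P| = 9, we are done. If |P| = 27, exactly one of its four maximal subgroups contains P∩H, and the other three are regular. The 2-group G/P fixes one of these three.

Thus G = 𝔽₃²⋊H. By Lemma 6(a), S(G) embeds in Alt(𝔽₃²)^H. This group is ℤ/3 if H ≤ SL₂(3), and zero otherwise. For H ≤ SL₂(3), the bicharacter β(u,v) = ζ^{det(u,v)}, with ζ = e^{2πi/3}, gives a nonzero class.

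It remains to see that every C₃² detects this class. We may work in the Sylow subgroup 𝔽₃²⋊⟨h⟩ of 𝔽₃²⋊SL₂(3), where h(x,y) = (x+y,y). Its three regular subgroups detect by Lemma 6(a). The fourth subgroup of order 9 is ⟨t,h⟩, where t is translation by (1,0). There the twist is linear, and t^j h fixes the line y = −j. So χ(t^j h) = ζ^{−j²}, which does not extend to a character.

## 4. Degrees 6, 10, 14 and 15

Write n = pq, with the two primes in either order. We compute S(G)_p.

All orbits of a Sylow p-subgroup P have size divisible by p, and one has size exactly p. Call a character of H **stable** if it takes equal values on elements of H that are conjugate in G. By Lemma 3, S(G)_p is the group of stable characters of H of p-power order, modulo those that extend to G.

If q = 2, then P has two orbits of size p, and Lemma 4(a) gives S(P) = 0. From now on q is odd.

### 4.1. Blocks of size q

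Here P permutes the p blocks cyclically. The kernel N of this action contains every point stabiliser of P. It also fixes a point, because p ∤ q. So a partial character of P is a P-invariant character of N. It extends because P/N is cyclic. Hence S(G)_p = 0.

### 4.2. Blocks of size p

Let N be the kernel of G on the set Ω′ of q blocks. Put V = P∩N, an elementary abelian group. If N ≠ 1, then N is transitive on each block, and so is V.

By the Frattini argument, the normaliser of V is transitive on the blocks. Since q is prime, the kernels of V on the blocks are all equal or all distinct. If |V| ≥ p² they are distinct hyperplanes, and then V is transitive on B×B′ for distinct blocks B, B′.

**Case |V| ≥ p³.** Lemmas 4(b) and 5(b) give S(P) ≅ S(P,Ω′). This is zero because P fixes a block.

**Case |V| ≤ p.** If p = 5, then P is cyclic. If p = 3, then P is cyclic or has order 9 with orbits of sizes 9, 3, 3, and Lemma 4(a) applies.

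Let p = 2. Then N = V ≤ ⟨z⟩, where z interchanges the two points of every block. If G/V is solvable, then G has a normal subgroup of order q, and §4.1 applies. Otherwise a block stabiliser in G/V is A₄, S₄, A₆ or S₆.

* If V = 1, then H has index 2 in this stabiliser. So H is A₄ or A₆ and has no character of order 2.
* If V = ⟨z⟩, then H is isomorphic to this stabiliser, so it has at most one nontrivial character of 2-power order. The sign character of G is nontrivial, since z is odd. If the sign is nontrivial on H, it extends that character. If it is trivial on H, then G has two blocks of size q, and §4.1 applies.

So S(G)_p = 0 throughout this case.

**Case |V| = p².** A subgroup of PGL₂(p) permutes q lines transitively, so q divides p²−1. Hence q = 3 and p is 2 or 5.

Let p = 2. Then V is the even-weight subgroup of C₂³, and G misses the centre of C₂≀S₃ ≅ C₂×S₄. So G is A₄ or S₄. In S₄, the subgroup H is ⟨(1234)⟩ or ⟨(12),(34)⟩, and its only stable characters are 1 and the sign. We treat A₄ in §4.3.

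Let p = 5 (compare [O1]). Let N_i be the kernel of N on the block B_i. For i ≠ j, the normal subgroup N_i∩N_j of N has order prime to 5. It therefore acts trivially on every block, and is trivial. Thus N₂ and N₃ commute, and both act faithfully and transitively on B₁. So both have order 5, and V = N₂N₃ is a normal Sylow subgroup of N, hence of G.

Write G = V⋊Q by Schur–Zassenhaus. Identify V with {x ∈ 𝔽₅³ : Σx_i = 0} so that N_i = {x_i = 0}. An element centralising V preserves each block and acts on it as a power of a 5-cycle. So Q acts faithfully on V. Thus Q ≤ 𝔽₅^× × S₃, and Q contains the cyclic shift.

The stabiliser Q₁ of B₁ in Q acts on B₁ as a subgroup of AGL₁(5) of order prime to 5, so it fixes a point. We may therefore take H = N₁Q₁. This group has a character of order 5 exactly when Q₁ fixes (0,1,−1), that is, when Q₁ ≤ ⟨−(23)⟩. This gives the two groups of degree 15 in the table.

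In both groups the normaliser of N₁ centralises it, so the characters of H of order 5 are stable. They do not extend, since [V,Q] = V. Hence S(G)₅ = ℤ/5. As the proper subgroups of V are cyclic, a subgroup detects exactly when it contains V.

### 4.3. Primitive groups, and A₄

By Lemma 2 we need only consider the groups listed in §1. In degree 15, no listed stabiliser has a character of order 3 or 5. So let p = 2.

For A₄ in degree 6, A₅ in degree 6 or 10, and PSL₂(13) in degree 14, the order of H is twice an odd number. Its unique nontrivial character of 2-power order is −1 exactly on the elements of even order, so it is stable. It does not extend, because G has no subgroup of index 2. Thus S(G) = ℤ/2. Since P = V₄, the detecting subgroups are those containing a V₄.

For S₅, the group H = S₂×S₃ is generated by transpositions. Its only stable characters are therefore 1 and the sign, and S(G) = 0.

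For S₆, the characters of H = S₃≀C₂ are generated by the sign and by the character χ that records whether the two triples are interchanged. An element of H interchanges them exactly when all its cycles on the six letters have even length. So χ is stable, and S(S₆) = ℤ/2.

For A₆ we have H^{ab} = C₄, and elements of order 4 are conjugate to their inverses. So χ is the only nontrivial stable character, and S(A₆) = ℤ/2.

We now find the detecting subgroups. The function χ is 1 on cycle types 2 and 2², and −1 on types 2³ and 4·2. It is undefined on 4-cycles, which fix no bisection. It does not extend on V\* = ⟨(12),(34)(56)⟩. Nor does it extend on a D₄ ≤ A₆, which is generated by elements of type 2² and contains one of type 4·2.

Conversely, let Δ = ⟨(1234),(13)⟩. Let U be a subgroup of the Sylow subgroup Δ×⟨(56)⟩ that contains no conjugate of these two groups. If (56) ∈ U, then U∩Δ contains no double transposition, and χ = 1 on U.

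Otherwise U is the graph of a character f of a subgroup U₀ ≤ Δ. Then f extends χ unless f = −1 on some transposition, say (13). In that event:

* If U₀ ≤ ⟨(13),(24)⟩, then (24) ∉ U, since V\* is excluded. So χ = 1 on U.
* If U₀ = Δ, then f is not the sign, since U ≰ A₆. So f = 1 on 4-cycles, and U has no element of type 2 or 4·2. The sign of S₆ then extends χ.

Hence U does not detect.

## 5. Degree 8

### 5.1. Four classes

**(a)** Inflate the class of A₄ to a class α of C₂≀A₄. In the base group 𝔽₂⁴, let W be the even-weight subgroup and let z = (1,1,1,1). We claim that *a 2-subgroup D detects α exactly when it is transitive on the four blocks and is not D₄ or Q₈.*

If D is intransitive on the blocks, it acts on them through a cyclic group and does not detect. Otherwise put U = D∩𝔽₂⁴, so that D/U = V₄. If U ≠ 1, then z ∈ U.

* If |U| ≥ 4, then U is generated by its elements other than z, all of which have fixed points. So D detects by Lemma 5(a).
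* If D is abelian, it contains two elements with anticommuting matrices, so it detects.
* Otherwise D is a regular D₄ or Q₈. These are Schur covers of V₄, so the inflated class vanishes in M(D) = S(D).

**(b)** The group SL₂(7) acts on the functions f on 𝔽₇²∖{0} satisfying f(tv) = (t/7)f(v). This is a twist of PSL₂(7) on the projective line. It is balanced, because the eigenvalues t and t⁻¹ have the same Legendre symbol.

Every V₄ lifts to Q₈, whose centre acts by −1, so every V₄ detects. The Sylow 2-subgroup is a regular D₄, and M(D₄) = ℤ/2. This proves the row of the table for the transitive subgroups D₄, S₄ and PSL₂(7).

**(c)** Let G be the group of all maps ax+b on ℤ/8 with a odd. We apply Lemma 6(a); the computation is the one behind the special case of the Grunwald–Wang theorem.

We need the cocycles c: (ℤ/8)^× → ℤ/8 with c(a) ∈ (a−1)ℤ/8. Subtract a coboundary to make c(−1) = 0. The cocycle relation gives c(a) = c(−a) = −c(a). So there is just one nonzero possibility, namely c(±3) = 4. It satisfies the condition. It is not a coboundary, since a coboundary vanishing at −1 is zero. Thus S(G) = ℤ/2, generated by

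ρ(ax+b)e_x = η(a)^x e_{ax+b}, where η(±1) = 1 and η(±3) = −1.

**(d)** For G = E₄⋊⟨h⟩, the example gives a nonzero class. A nonzero form on 𝔽₂³ is determined by its radical, which is a line. The only line fixed by h is spanned by ε₁+ε₃. So S(G) = ℤ/2 by Lemma 6(a).

### 5.2. The classification

Suppose S(G) ≠ 0. We show that G is of type (a), (b), (c) or (d), and that |S(G)| = 2 unless G = C₂³.

If G is primitive, it is PSL₂(7). Indeed, a group of order 7 or 21 fixes no line in 𝔽₂³, so Lemma 6(a) excludes the affine groups in the list.

Next, the following is impossible:

(∗) G has two blocks of size 4, and the pointwise stabiliser of each is transitive on the other.

To see this, call the two stabilisers N₁ and N₂. Scale their matrices to have diagonal entries 1 at all fixed points. They then define a linear twist of N₁×N₂ with χ = 1. So S(N₁×N₂) = 0, and Lemma 5(b) gives S(G) ≅ S(C₂) = 0.

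An imprimitive G must have blocks of size 2. Otherwise it has two blocks of size 4, whose common stabiliser N acts primitively on each. Since (∗) fails, N acts faithfully on each. Then N is A₄ or S₄, and the two actions are equivalent. So H fixes exactly two points, and these form a block after all.

Fix four blocks of size 2. Let V ≤ 𝔽₂⁴ be the kernel of the action on them, and let Ḡ = G/V.

**Case |V| ≥ 8.** Then V ⊇ W, and Lemmas 4(b) and 5(b) give S(G) ≅ S(Ḡ). By the degree 4 case, Ḡ ≤ A₄ and S(G) = ℤ/2. This is type (a).

**Case |V| ≤ 4 and 3 divides |G|.** Then Ḡ ⊇ A₄, so V ≤ ⟨z⟩. If V = 1, then G = S₄, of type (b). Otherwise the preimage R of V₄ is a regular normal subgroup, and H is C₃ or S₃, acting faithfully on R/⟨z⟩. Thus R is Q₈ or C₂³.

If R = Q₈ and H = C₃, then S(G) embeds in M(Q₈) = 0. If R = Q₈ and H = S₃, an involution h ∈ H moves some subgroup ⟨a⟩ of order 4. Then (ah)² has order 4. So the Sylow 2-subgroup is C₈⋊C₂, and Lemma 6(a) gives zero.

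If R = C₂³, it is the natural permutation module of H. It has just one nonzero C₃-invariant form, which is −1 on each pair of distinct basis vectors. By Lemma 6, H = C₃ and |S(G)| = 2. This is type (a).

In the remaining cases G is a 2-group and |V| ≤ 4, so |G| ≤ 32.

**Case |G| = 8.** The multipliers of C₈, Q₈, C₄×C₂, D₄ and C₂³ are 0, 0, ℤ/2, ℤ/2 and (ℤ/2)³. These give types (a) and (b). A nonzero form on C₂³ vanishes on a Klein subgroup exactly when that subgroup contains its radical. This proves part 3 of the theorem.

**Case |G| = 16.** By Lemma 6(a), G has no 8-cycle. So G is not of maximal class, and its centre Z has order 4. Write H = ⟨h⟩ and choose g ∉ Z∪hZ. Then E = ⟨Z,g⟩ is abelian, regular and normal, and (h−1)E = ⟨c⟩ has order 2.

By Lemma 6(a), S(G) embeds in Alt(E). For u ∈ E∖Z, the element h interchanges u and u+c, and these u generate E. By Lemma 6(b), every form in the image factors through E/⟨c⟩. Hence E/⟨c⟩ = V₄ and |S(G)| = 2. The group G acts as V₄ on the orbits of ⟨c⟩, so it is of type (a).

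**Case |G| = 32.** Now Ḡ = D₄, and V = ⟨1100, 0011⟩ after renumbering. So G ≤ D₄≀C₂, where each factor acts on a half of Ω made of two blocks, and V = Z(D₄)².

Work modulo V, inside (D₄/Z(D₄))≀C₂. The group G/V ≅ D₄ has two generators. One is an involution exchanging the halves, which we conjugate to the standard swap. The other is a pair (a,b), where a interchanges the blocks of its half and b fixes those of its half.

There are two choices each for a and b, and b = 1 gives (∗). So at most two groups remain, up to conjugacy. The groups (c) and (d) both fall under this case, with blocks the cosets of ⟨4⟩ and of ⟨ε₁+ε₃⟩ respectively. They are not conjugate, since only (c) contains odd permutations. Hence they are the two groups.

### 5.3. Detecting subgroups in type (c)

The Frattini subgroup is Φ = ⟨x+2⟩, with quotient C₂³. Five of the seven maximal subgroups contain one of the 8-cycles x+1 and 5x+1, and do not detect by Lemma 6(a). The other two are

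M = G∩A₈ = ⟨x+2, 5x, 1−x⟩ and N = {ax+b : b even}.

The group M acts as V₄ on the residues modulo 4, so it is of type (a). The commuting elements 5x+2 and 1−x have anticommuting matrices, so our class restricts to α. These two elements generate a transitive C₄×C₂. Every element of M reducing to x+2 modulo 4 has order 4, so no elementary abelian subgroup is transitive on the blocks.

Thus a subgroup of M detects exactly when it contains a transitive C₄×C₂. Every transitive C₄×C₂ consists of even permutations, and so lies in M.

Now let D ≤ N. If DΦ ≠ N, then D lies in at least three maximal subgroups, and does not detect. So assume DΦ = N. After conjugating by a translation, −x ∈ D.

On N the twist is linear. We have χ = 1 on elements fixing an even point, and χ = η(a) on elements fixing an odd point. Considering the elements of D with a = 5 leaves three possibilities.

* D contains 5x+4. The values of χ on −x, 5x+4 and their product 3x+4 are 1, −1 and 1. So ⟨−x, 5x+4⟩ detects.
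* D = ⟨−x, 5x⟩. This group fixes 0 and does not detect.
* D = ⟨−x, 5x+2⟩. Its nonidentity elements with fixed points are −x, 4−x and 3x±2. The last two fix odd points. So η extends χ, and D does not detect.

This proves row (c).

### 5.4. Detecting subgroups in type (d)

Write E = E₄ and z = ε₁+ε₃, so that Z(G) = ⟨z⟩. Let E₀ = [G,G] be the subgroup of even-weight classes, and let t be translation by ε₁. Since G = ⟨t,h⟩, it has three maximal subgroups.

**M₁ = E⟨h²⟩ ≅ D₄×C₂.** This group acts as V₄ on E/⟨z⟩. Our class is nonzero on E, so it restricts to α. By §5.1(a), the minimal detecting subgroups are the complements to ⟨z⟩ in E and the group ⟨E₀, th²⟩. The latter is the only C₄×C₂ in M₁, which is the centraliser of E₀.

**M₂ = ⟨E₀, h², th⟩.** This group contains the regular abelian subgroup A = ⟨th, z⟩. The matrix ρ(z) commutes with ρ(t) and ρ(h), so the class vanishes on A. By Lemma 6(a) it vanishes on M₂.

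**M₃ = E₀⟨h⟩.** Its maximal subgroups are E₀⟨h²⟩ ≤ M₂, the group ⟨h,z⟩ = H×Z(G), and the conjugate of ⟨h,z⟩ by t.

On ⟨h,z⟩ the twist is linear, and β(z,x) = (−1)^{Σx_i}. The elements h, zh and zh² fix 0, ε₁+ε₂ and ε₁ respectively, so χ takes the values 1, 1 and −1 on them. Since h·zh = zh², the group ⟨h,z⟩ detects. Its only noncyclic proper subgroup lies in M₂.

This proves row (d) and completes the proof of the theorem. ∎

## 6. Comparison with Table 2 of [HKY]

**Type (a).** Section 5.2 yields ten groups. They are C₄×C₂ and C₂³; two groups of order 16, with centre V₄ or C₄ (8T9, 8T11); the group A₄×C₂ (8T13); and five groups containing W. These five are W⋊V₄ (8T22), C₂≀V₄ (8T31), W⋊A₄ (8T32), C₂≀A₄ (8T38), and the preimage of the graph of a nonzero homomorphism V₄ → 𝔽₂⁴/W (8T21).

For these groups [HKY] lists the minimal detecting subgroups. They are

(i) semiregular Klein groups not containing z;

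(ii) transitive groups C₄×C₂;

(iii) the groups 8T21.

To recover this list, let D be a 2-group transitive on the blocks, and put U = D∩𝔽₂⁴. If |U| ≥ 8, then D contains a group (i) or is a group (iii).

If |U| ≤ 4, then U ≤ W, and moreover D ≤ W⋊V₄. Otherwise D would contain elements (f,s) with f of odd weight for two different s ≠ 1. Their squares f+sf, together with z, would generate W. In particular, no proper subgroup of 8T21 is transitive on the blocks.

The quotient (W⋊V₄)/⟨z⟩ is elementary abelian. So if |U| = 4, the centre of D has order 4 and differs from U, and D contains a transitive abelian subgroup. Finally, an abelian D is a group (ii) or contains a group (i).

**One correction.** For 8T13 = A₄×C₂, Table 2 of [HKY] prints the condition "V₄ ≤ G_v". One must add that V₄ does not contain the centre ⟨z⟩. The three Klein groups containing z are intransitive on the blocks and do not detect. The computer output in [HKY, §6, case (1-3-3)] agrees with the corrected condition: it reports four Klein groups that succeed and three that fail.

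**Descriptions by orbits.** A Klein group has all orbits of size 2 exactly when the fixed sets of its three involutions partition Ω.

* In 8T15, such a group outside A₈ has fixed sets of sizes 4, 2, 2. These are the conjugates of ⟨−x, 5x+4⟩.
* In 10T32, the types 2, 2² and 2³ fix 4, 2 and 4 bisections. Two commuting odd involutions of the same type fix a common bisection. So these groups are the conjugates of V\*.

In 8T19, the semiregular Klein groups avoiding z are the complements to ⟨z⟩ in E, and the intransitive groups C₄×C₂ are the conjugates of ⟨h,z⟩. The remaining rows agree with [HKY] as written.
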